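\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\R}{\mathcal{R}}

\title[$R$-triviality of the structure group]
{A short proof of the $R$-triviality of the structure group of an Albert algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, uniform in the characteristic, that the structure group
of an Albert algebra is $R$-trivial. The new ingredient is a transitivity
theorem over cubic extensions, which comes from the fact that two lines in an
octonion plane meet. It also gives the weak Skolem--Noether property for
isotopic embeddings into Albert division algebras.
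\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem that underlies
the Tits--Weiss conjecture and the Kneser--Tits conjecture for
$\mathrm{E}^{78}_{7,1}$ and $\mathrm{E}^{78}_{8,2}$.

The first conjecture, posed in \cite{TW}, says that every norm similarity of an
Albert division algebra is a product of $U$-operators and a scalar. The second
says that the rational points of a simply connected group with one of these two
indices are generated by root groups. Both were settled by Alsaody, Chernousov
and Pianzola \cite{ACP} and, independently, by Thakur \cite{Th3}, as
consequences of the following result.

\smallskip
\noindent
{\bf Theorem.} {\it For every Albert algebra $A$ over a field $K$ and every
field extension $F/K$, one has $\Str(A)(F)/R=1$.}
\smallskip

The difficult case is that of a division algebra. Both earlier proofs first
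move a given $g\in\Str(A)(K)$ into the stabilizer of a cubic subfield that
depends on $g$. Further work is then needed to get from this subfield to a
cyclic one. In \cite{ACP} this involves conjugacy of maximal tori, Gille's norm
principle, multipliers of quadratic forms and outer automorphisms of groups of
type ${}^3\mathrm{D}_4$, and characteristics $2$ and $3$ are reached
indirectly. In \cite{Th3} it is done by a sequence of explicit reductions based
on \cite{GP} and \cite{Th1}. Both proofs use the cyclicity theorem of
\cite{Th2}, whose proof depends on the mod $3$ cohomological invariant.

We show that the subfield can be prescribed in advance. Let $L/K$ be a separable
cubic extension. A point of the octonion plane of $A\otimes L$ and its two
conjugates form a triangle. Given two such triangles, the intersections of
corresponding sides form a third one, inscribed in both. A triangle and a
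triangle inscribed in it lie in a common $9$-dimensional subalgebra of an
isotope, and there an explicit element carries one to the other. Hence the
$R$-trivial elements act transitively on the points of the plane
(Theorem~\ref{transitive}). If $L$ is cyclic, we can therefore make $g$ rotate
a given triangle. By Hilbert's Theorem 90 it then becomes an automorphism of an
isotope. This automorphism stabilizes a $9$-dimensional subalgebra, and so it
is $R$-trivial.

The proof uses only the classical facts stated in the text. In particular, it
quotes nothing from \cite{ACP,GP,Th1,Th2,Th3}, and it needs no norm principle
and no cohomological invariants. Several of its ideas do come from those
papers. Proposition~\ref{stabilizer} is a weak form of results in
\cite{ACP,GP,Th1}, and Proposition~\ref{cyclic} is Thakur's cyclicity theorem;
we give direct proofs of both. The observation that an automorphism rotating a
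cyclic subfield stabilizes a $9$-dimensional subalgebra is taken from
\cite{ACP,Th3}. The reduced case was known earlier, see \cite{ChPl,Th1}, and is
included for completeness.

As far as we know, Theorem~\ref{transitive} is new. For division algebras it
answers the Skolem--Noether question for isotopic embeddings that was left open
in \cite{GP} and \cite{ACP}; see Section~\ref{applications}.

\subsection*{Convention}
The field $K$ is arbitrary, and Jordan algebras are unital and quadratic. A
subscript $F$ denotes extension of scalars from $K$ to $F$, and $K_s$ is a
separable closure of $K$.

\section{Preliminaries}

The facts on Albert algebras collected here hold in all characteristics. Our
general reference is \cite{GPR}.

\subsection{Albert Algebras}\label{albert}
An Albert algebra $A$ has an absolutely irreducible cubic norm $N$, an adjoint
$x\mapsto x^\#$ with bilinearization $x\times y$, and a nondegenerate trace form
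$T(x,y)$. We write $T(x)=T(x,1)$. The trilinear form $T(x\times y,z)$ is
symmetric, and
\begin{gather}
x^{\#\#}=N(x)x,\qquad 1^\#=1,\qquad 1\times x=T(x)1-x,\label{adj}\\
N(x+y)=N(x)+T(x^\#,y)+T(x,y^\#)+N(y),\label{norm}\\
(x\times y)^\#+x^\#\times y^\#=T(x^\#,y)y+T(x,y^\#)x,\label{cross}\\
U_xy=T(x,y)x-x^\#\times y,\qquad (U_xy)^\#=U_{x^\#}y^\#.\label{U}
\end{gather}
An element $x$ has \emph{rank one} if $x\ne0$ and $x^\#=0$. By \eqref{adj},
such elements exist if and only if $N$ is isotropic, that is, $A$ is not a
division algebra. If $A$ is a division algebra, then $K$ is infinite and $A$
contains a separable cubic subfield.

Let $e_1,e_2,e_3$ be orthogonal idempotents of rank one with sum $1$. In the
Peirce decomposition $A=\bigoplus Ke_j\oplus A_{23}\oplus A_{31}\oplus A_{12}$
we have
\begin{equation}\label{peirce}
e_1\times A=Ke_2\oplus Ke_3\oplus A_{23}.
\end{equation}
A subalgebra containing the $e_j$ contains the Peirce components of all its
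elements.

The structure group $\Str(A)$ is the group of similarities of $N$. It is
connected and reductive. The stabilizer of $1$ is $\mathbf{Aut}(A)$, which is
connected and simple of type $\mathrm{F}_4$. Over an algebraic closure, a
maximal torus of $\mathbf{Aut}(A)$ fixes three idempotents as above. The
conjugates of this torus are dense, and $\mathrm{rank}(h-1)\le24$ is a closed
condition. Hence
\begin{equation}\label{fixed}
\dim\ker(h-1)\ge3\quad\text{for every automorphism $h$ of $A$.}
\end{equation}

For invertible $p\in A$, the \emph{isotope} $A^{(p)}$ is the Albert algebra on
the same vector space with unit $p^{-1}$, norm $N(p)N$ and adjoint
$x\mapsto N(p)U_p^{-1}x^\#$. It has the same structure group and the same
elements of rank one as $A$. By \eqref{U}, its cross product $\times'$ satisfies
\begin{equation}\label{isotope}
(x\times'y)\times'z=(x\times y)\times U_pz.
\end{equation}

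\subsection{$9$-dimensional Subalgebras}\label{nine}
Let $A$ be a division algebra, $M\subset A$ a separable cubic subfield and
$x\in A\setminus M$. Then $M$ and $x$ generate a $9$-dimensional subalgebra
\[
S=H(B,\sigma)=\{s\in B\mid\sigma(s)=s\},
\]
where $(B,\sigma)$ is a central simple algebra of degree $3$ with unitary
involution, whose centre is a quadratic \'etale $K$-algebra $E$; see
\cite[Ch.~IX, \S12]{J} and \cite[\S46]{GPR}. Below, the term
\emph{$9$-dimensional subalgebra} always refers to a subalgebra of this form.

We write $N,T,\#$ also for the reduced norm, trace and adjoint of $B$, and a
bar for the conjugation of $E$. If $E=K\times K$, then
$B=D\times D^{\mathrm{op}}$ and $S\simeq D^+$ for a division algebra $D$. If
$E$ is a field, then $B=S\otimes E$ is a division algebra, because a cubic form
stays anisotropic under quadratic extensions.

By \cite[Thm.~9]{McC}, $A$ is a second Tits construction over $S$. That is,
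there are $u\in S$ and $\mu\in E^\times$ with $N(u)=\mu\bar\mu$ such that
$A=S\oplus B$, with $B=S^\perp$ and
\begin{align}
N(s,x)&=N(s)+\Tr_{E/K}\bigl(\mu N(x)\bigr)-T\bigl(sxu\sigma(x)\bigr),
\label{titsnorm}\\
(s,x)^\#&=\bigl(s^\#-xu\sigma(x),\ \bar\mu\,\sigma(x)^\#u^{-1}-sx\bigr).
\label{titsadj}
\end{align}

\subsection{$R$-equivalence}\label{Req}
A $K$-point $g$ of an algebraic group $\mathbf G$ is \emph{$R$-trivial} if some
rational map $\mathbb A^1\dashrightarrow\mathbf G$ over $K$ is defined at $0$
and $1$ and takes the values $1$ and $g$ there. These points form a normal
subgroup, and $\mathbf G(K)/R$ is the quotient. We write $\R$ for the subgroup
of $R$-trivial elements of $\Str(A)(K)$. It is the same for all isotopes of $A$.

If a morphism from an open subset of an affine space to $\mathbf G$ sends one
$K$-point to $1$, then it sends all $K$-points to $R$-trivial elements. Thus
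$\R$ contains the nonzero scalars and the operators $U_a$ with $a$ invertible.

A connected reductive group of rank at most $2$ is a rational variety, since
its variety of maximal tori is rational \cite[XIV, 6.1]{SGA} and so is every
torus of dimension at most $2$ \cite[\S4.9]{V}. If $K$ is infinite, all
$K$-points of such a group are therefore $R$-trivial.

\section{Stabilizers of $9$-dimensional Subalgebras}

In this section and the next two, $A$ is a division algebra.

\begin{proposition}\label{stabilizer}
Let $S=H(B,\sigma)$ be a $9$-dimensional subalgebra of $A$.
\begin{enumerate}
\item For every $b\in B^\times$, the map $s\mapsto bs\sigma(b)$ on $S$ extends
to an element of $\R$.
\item Every automorphism of $A$ that stabilizes $S$ lies in $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A=S\oplus B$ as in \S\ref{nine}, and let $\tau$ be the unitary involution
$x\mapsto u\sigma(x)u^{-1}$ of $B$. For $b,w\in B^\times$ with $w\tau(w)=1$ and
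$N(w)=N(b)/\overline{N(b)}$, put
\[
\Phi(b,w)\colon (s,x)\longmapsto\bigl(bs\sigma(b),\ \sigma(b)^\#xw\bigr).
\]
Since $wu\sigma(w)=u$, this map multiplies each of the three terms of
\eqref{titsnorm} by $N(b)\overline{N(b)}$. So it lies in the structure group.

(1) Let $C=\{c\in B\mid c+\tau(c)\in K\}$. Every $c\in C$ commutes with
$\tau(c)$, and $N$ takes values in $K$ on $H(B,\tau)$. Hence
\[
(y,c)\longmapsto\Phi\bigl(y^{-1}c,\ c\,\tau(c)^{-1}\bigr)
\]
is a morphism to $\Str(A)$ from the open subset of $H(B,\tau)\times C$ where $y$
and $c$ are invertible. It sends $(1,1)$ to the identity, so it sends all
$K$-points into $\R$. Now let $b$ be given. The condition $yb\in C$ amounts to
$8$ linear equations on the $9$-dimensional space $H(B,\tau)=Su^{-1}$. It has a
nonzero solution $y$, which is invertible because $S$ is a division algebra.
Take $c=yb$.

(2) Let $h$ be such an automorphism, and suppose first that it fixes $S$
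pointwise. Then $h$ preserves $B=S^\perp$. As $(s,0)\times(0,x)=(0,-sx)$, it
commutes there with left multiplication by $S$. The set $S$ generates the
$K$-algebra $B$, as one sees over $K_s$, where it becomes
$\{(m,m^t)\}\subset M_3\times M_3$. So $h(s,x)=(s,xw)$ for some $w\in B$. By
\eqref{titsadj}, the equation $h((0,1)^\#)=(0,w)^\#$ reads
\[
u=wu\sigma(w),\qquad u^{-1}w=\sigma(w)^\#u^{-1}.
\]
This gives $w\tau(w)=1$ and then $N(w)=1$. Thus $h=\Phi(1,w)$ for a $K$-point
$w$ of $\mathbf{SU}(B,\tau)$. This group has rank $2$, so $h\in\R$.

In general, $h|_S$ extends $E$-linearly to a Jordan automorphism of $B$ that
commutes with $\sigma$. By Hua's theorem \cite[Thm.~1.15]{Ar}, a Jordan
automorphism of a division ring is an automorphism or an anti-automorphism. The
simple factors of $B$ have order $3$ in the Brauer group, so they have no
anti-automorphisms fixing the centre. Hence the extension is conjugation by some
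$b\in B^\times$. Since it commutes with $\sigma$, we have
$\sigma(b)b=\lambda\in K^\times$, and $h(s)=\lambda^{-1}bs\sigma(b)$ for
$s\in S$. Let $k\in\R$ be the element given by (1). Then $\lambda k^{-1}h$ fixes
$S$ pointwise. In particular it is an automorphism, and the first case applies.
\end{proof}

\section{Transitivity on Elements of Rank One}

Fix a separable cubic field extension $K\subset L\subset K_s$. An element
$e\in A_L$ has three conjugates $e_1=e,\,e_2,\,e_3$ in $A_{K_s}$, one for each
embedding of $L$. Their sum $\Tr(e)$ lies in $A$. We use the same notation for
elements of $L$ and of $B_L$. For $e$ of rank one, put
\[
i_e\colon L\to A,\quad l\mapsto\Tr(le),\qquad\qquad
e^\flat=e_2\times e_3=(\Tr(e)-e)^\#\in A_L.
\]
Geometrically, $e^\flat\times A_L$ is the side opposite to $e$ in the triangle
$e_1,e_2,e_3$. By \eqref{isotope}, this subspace does not change when $A$ is
replaced by an isotope.

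\begin{lemma}\label{frame}
Let $e\in A_L$ have rank one. Then $\Tr(e)$ is invertible and $e^\flat$ has rank
one. In the isotope of $A$ with unit $\Tr(e)$, we have $e^\flat=e$, the map
$i_e$ is an embedding of Jordan algebras, and the $e_j$ are orthogonal
idempotents.
\end{lemma}

\begin{proof}
By \eqref{adj} we have $N(e_j)=0$, so \eqref{norm} gives
\[
N(i_e(l))=\delta\,N_{L/K}(l),\qquad\text{where }\delta=T(e_1,e_2\times e_3).
\]
The map $i_e$ is nonzero because $L/K$ is separable, and $N$ is anisotropic.
Hence $\delta\neq0$. So $\Tr(e)$ is invertible and $e^\flat\ne0$, while
$(e^\flat)^\#=0$ by \eqref{cross}.

Now pass to the isotope, so that $e_1+e_2+e_3=1$ and $\delta=1$. Then
\[
1=1^\#=e_2\times e_3+e_1\times(e_2+e_3).
\]
Since $e_1\times e_1=0$, pairing this with $e_1$ gives $T(e_1)=1$. Therefore
$e_1\times(e_2+e_3)=e_1\times1=1-e_1$, and so $e_2\times e_3=e_1$. The same holds
with the indices permuted. Thus $i_e(l)=\sum l_je_j$ preserves unit, adjoint and
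norm, and the $e_j$ are the images of the primitive idempotents of
$L\otimes K_s$.
\end{proof}

For $e,f\in A_L$ of rank one, write $e\sim f$ if $k(e)\in L^\times f$ for some
$k\in\R$. This is an equivalence relation.

\begin{lemma}\label{inscribed}
If $e,q\in A_L$ have rank one and $q\in e^\flat\times A_L$, then $e\sim q$.
\end{lemma}

\begin{proof}
We may assume that $\Tr(e)=1$, so that $e^\flat=e$. Choose a $9$-dimensional
subalgebra $S=H(B,\sigma)$ containing $i_e(L)$ and $\Tr(q)$. We have
$q_j\in e_j\times A_{K_s}$ for all $j$. By \eqref{peirce}, $q_2$ and $q_3$ have
no component in $A_{23}$, and $q_1$ is the sum of the $A_{23}$-component of
$\Tr(q)$ and a linear combination of $e_2$ and $e_3$. Hence $q\in S_L$.

Being symmetric and nonzero, $e$ and $q$ are nonzero in each simple factor of
$B_L$. So there is $y\in B_L$ such that $qye$ is nonzero in each simple factor.
Put $b=\Tr(qye)\in B$. Since $e_2e_1=e_3e_1=0$ in $B_{K_s}$, we have $be=qye$.
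Thus $b$ is nonzero in each simple factor of $B$. These factors are division
algebras, so $b$ is invertible. Finally, by \eqref{U} and $q^\#=0$,
\[
be\sigma(b)=(be)\,\sigma(be)=q\,ye\sigma(y)\,q=U_q\bigl(ye\sigma(y)\bigr)\in Lq.
\]
Now apply Proposition~\ref{stabilizer}(1).
\end{proof}

\begin{theorem}\label{transitive}
Let $e,f\in A_L$ have rank one. Then $k(e)=af$ for some $k\in\R$ and some
$a\in L$ with $N_{L/K}(a)=1$.
\end{theorem}

\begin{proof}
Suppose first that $q=e^\flat\times f^\flat$ is nonzero. It has rank one by
\eqref{cross}, and it lies in both $e^\flat\times A_L$ and $f^\flat\times A_L$.
So $e\sim q\sim f$ by Lemma~\ref{inscribed}.

To reduce to this case, we replace $f$ by $U_vf$ for a suitable invertible
$v\in A$. Put $w=1\times e^\flat$, which is nonzero by \eqref{adj}. By \eqref{U}
we have $(U_vf)^\flat=U_{v^\#}f^\flat$ and
\[
T\bigl(e^\flat\times(U_vf)^\flat\bigr)=T\bigl(w,U_{v^\#}f^\flat\bigr)
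=T(v^\#,f^\flat)\,T(v^\#,w)-N(v)\,T(v\times f^\flat,w).
\]
The first term on the right is a product of two quadratic forms in $v$, which
are nonzero because the adjoints span $A$. It is not divisible by the
irreducible cubic $N$. So the right side is a nonzero polynomial. As $K$ is
infinite, it is nonzero at some invertible $v\in A$.

Thus $k(e)=af$ with $k\in\R$ and $a\in L^\times$ in all cases. In the isotope
with unit $\Tr(f)$, the operator $N_{L/K}(a)^{-1}U_{i_f(a)}\in\R$ multiplies $f$
by $a^2/N_{L/K}(a)$. Composing $k$ with it replaces $a$ by $a^3/N_{L/K}(a)$,
which has norm $1$.
\end{proof}

\section{Cyclic Reducing Fields}

The following result is due to Thakur \cite{Th2}. The first two steps of our
proof recover a theorem of Haile and Knus \cite{HK}, starting from a trick of
Haile \cite{H}. The third step replaces the use of invariants in \cite{Th2}.

\begin{proposition}\label{cyclic}
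There is a cyclic cubic extension $L/K$ such that $A_L$ is not a division
algebra.
\end{proposition}

\begin{proof}
We use Wedderburn's theorem that a central simple algebra of degree $3$ is split
by a cyclic extension of degree $1$ or $3$ \cite[(19.2)]{KMRT}. Take
$M\subset S=H(B,\sigma)$ and $u,\mu$ as in \S\ref{nine}. If $E$ is split, then
$S\simeq D^+$, and we apply Wedderburn's theorem to $D$. So let $E$ be a field.

\smallskip\noindent
{\it Step $1$: an inner automorphism of order $3$.}
Choose $0\neq v\in S$ orthogonal to $M$, and then $0\ne m\in M$ orthogonal to
$v^{-1}$. The element $z=m^{-1}v$ of $B$ satisfies $T(z)=T(z^{-1})=0$, so
$z^3=N(z)$ is central. Also $z\notin E$, since $T$ is nondegenerate on $M$. Let
$\varphi$ be conjugation by $z$. The unitary involution
$\sigma'(x)=m^{-1}\sigma(x)m$ fixes $z$, so $\sigma'\varphi=\varphi^{-1}\sigma'$.

\smallskip\noindent
{\it Step $2$: a subfield with an action of $S_3$.}
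The elements $1,z,z^2$ are linearly independent over $E$. Since
$B\otimes_EB^{\mathrm{op}}=\mathrm{End}_E(B)$, so are $1,\varphi,\varphi^2$.
Hence $s,\varphi(s),\varphi^2(s)$ are independent for all $s$ in a nonempty open
subset of $B$. We may choose such an $s$ in the Zariski dense subset
$H(B,\sigma')$. Put
\[
x=\varphi^2(s)-s,\qquad y=s-\varphi(s),\qquad t=x^{-1}y.
\]
Then $t\notin E$, so $P=E(t)$ has degree $3$ over $E$. We have $\varphi(x)=y$,
$\varphi(y)=-x-y$, $\sigma'(x)=-y$ and $\sigma'(y)=-x$. Setting
$\iota(b)=x^{-1}\sigma'(b)x$, we obtain
\[
\varphi(t)=-1-t^{-1},\qquad\iota(t)=t^{-1}.
\]
So $\varphi$ and $\iota$ restrict to automorphisms of $P$. As $t$ has degree $3$,
we have $\varphi(t)\neq t$, and $\varphi$ generates $\mathrm{Gal}(P/E)$. The map
$\iota$ is the conjugation on $E$. Evaluating on $E$ and on $t$ shows that
$\iota^2=1$ and $\iota\varphi=\varphi^{-1}\iota$ on $P$.

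\smallskip\noindent
{\it Step $3$: descent of a cyclic algebra.}
Put $\nu=\mu/\bar\mu$, and consider the cyclic $E$-algebra
\[
\Delta=P\oplus Pj\oplus Pj^2,\qquad jp=\varphi(p)j\quad(p\in P),\qquad j^3=\nu.
\]
Since $\bar\nu=\nu^{-1}$, the rule $j\mapsto j^{-1}$ extends $\iota|_P$ to a
semilinear automorphism of $\Delta$ of order $2$. Its fixed ring $D$ is a central
simple $K$-algebra of degree $3$ with $D\otimes E=\Delta$. Let $L/K$ be a cyclic
extension of degree $1$ or $3$ that splits $D$. Then $\Delta\otimes_KL$ is split,
so $\nu=N(p)$ for some invertible $p\in P\otimes_KL\subset B_L$.

Now $N(pu)=\mu^2$, so $b=\mu^{-1}pu$ satisfies $\mu N(b)=1$. Hence
$r=bu\sigma(b)\in S_L$ has norm $1$, and \eqref{titsnorm} gives
\[
N(r^{-1},b)=1+2-3=0.
\]
Thus $A_L$ is not a division algebra. In particular $L\neq K$.
\end{proof}

\section{The End of the Proof}

The base change $A_F$ is an Albert algebra over $F$. So it suffices to prove that
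$\Str(A)(K)=\R$ for every $K$ and every $A$.

\begin{theorem}\label{division}
If $A$ is a division algebra, then $\Str(A)(K)=\R$.
\end{theorem}

\begin{proof}
Take $L$ as in Proposition~\ref{cyclic}, a generator $\rho$ of
$\mathrm{Gal}(L/K)$, and $e\in A_L$ of rank one. By Lemma~\ref{frame} we may pass
to an isotope and identify $L$ with the subfield $i_e(L)$ of $A$.

Let $g\in\Str(A)(K)$. Apply Theorem~\ref{transitive} to the rank one elements
$g(e)$ and $\rho^{-1}(e)$. We obtain $k\in\R$ and $a\in L$ of norm $1$ such that
$h=kg$ sends $e$ to $\rho^{-1}(ae)$. Then $h(\Tr(le))=\Tr(a\rho(l)e)$, that is,
\[
h(l)=a\rho(l)\qquad\text{for all }l\in L.
\]
By Hilbert's Theorem 90, $a=c/\rho(c)$ for some $c\in L^\times$. So $h(c)=c$, and
$h$ is an automorphism of the isotope $A'$ with unit $c$.

The subspace $L$ is a separable cubic subfield of $A'$, by means of
$l\mapsto cl$. Since $h(cl)=c\rho(l)$, it is stable under $h$, and its fixed
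vectors form the line $Kc$. By \eqref{fixed}, $h$ fixes some $x\notin L$. Then $L$
and $x$ generate a $9$-dimensional subalgebra of $A'$ that is stable under $h$.
By Proposition~\ref{stabilizer}(2) we have $h\in\R$, and hence $g\in\R$.
\end{proof}

\begin{theorem}\label{reduced}
If $A$ is not a division algebra, then $\Str(A)(K)=\R$.
\end{theorem}

\begin{proof}
Up to isotopy, $A$ is the algebra of hermitian $3\times3$ matrices over an
octonion algebra $O$ with norm $n$ and trace $t$ \cite[39.6, 41.1, 37.23]{GPR}.
Thus $A=K^3\oplus O^3$ and
\[
N(\alpha_1,\alpha_2,\alpha_3;x_1,x_2,x_3)
=\alpha_1\alpha_2\alpha_3-\sum\alpha_jn(x_j)+t(x_1x_2x_3).
\]
Let $\mathbf D\simeq\mathbf G_m^3\subset\Str(A)$ be the torus acting by
$x_j\mapsto s_jx_j$ and $\alpha_j\mapsto s_1s_2s_3s_j^{-2}\alpha_j$. Its
centralizer $\mathbf Z$ is connected, and it is the common Levi subgroup of two
opposite parabolic subgroups. The group $\Str(A)(K)$ is generated by
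$\mathbf Z(K)$ and the $K$-points of their unipotent radicals
\cite[XXVI, \S5]{SGA}. These radicals are affine spaces, so it suffices to treat
$h\in\mathbf Z(K)$.

The six weights of $\mathbf D$ are distinct. So $h$ acts on each $\alpha_j$ by a
scalar and on each $x_j$ by a similitude $h_j$ of $n$. This similitude is proper,
because $\mathbf Z$ is connected. For $c\in O^\times$, the Moufang identity
$(cx)(yc)=c(xy)c$ and the associativity of $t$ show that
\[
(\alpha_j;x_j)\longmapsto
\bigl(n(c)^{-2}\alpha_1,\ n(c)\alpha_2,\ n(c)\alpha_3;\
cx_1c,\ c^{-1}x_2,\ x_3c^{-1}\bigr)
\]
preserves $N$. These maps, their analogues under cyclic shifts of the indices,
and the elements of $\mathbf D(K)$ all lie in $\R\cap\mathbf Z(K)$ by
\S\ref{Req}. Their actions on $x_1$ include the scalars and the maps
$x\mapsto c^{-1}x$ and $x\mapsto cxc$.

Using $x\mapsto c^{-1}x$, we may assume that $h_1(1)=1$, so that $h_1$ is a proper
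isometry. By the Cartan--Dieudonn\'e theorem, which holds for $n$ in every
characteristic, $h_1$ is a product of an even number of reflections
$x\mapsto-n(c)^{-1}c\bar xc$. A product of two reflections is a scalar multiple
of a map $x\mapsto c(\bar dx\bar d)c$. So we may assume that $h_1$ is the
identity.

Let $\lambda$ be the multiplier of $h$. The last term of $N$ now gives
$h_2(x)h_3(y)=\lambda xy$ for all $x,y\in O$. Put $p=h_2(1)$. Setting $x=1$ and
then $y=1$, we find $h_3(y)=\lambda p^{-1}y$ and $h_2(x)=xp$. Hence
$(xp)y=x(py)$ for all $x,y$, so $p$ lies in the nucleus $K$ of $O$. All the $h_j$
are thus scalars, and comparing the terms of $N$ gives
$h\in\mathbf D(K)\subset\R$.
\end{proof}

Theorems~\ref{division} and \ref{reduced} together prove the Theorem of the
Introduction.

\section{Applications}\label{applications}

\subsection{The Kneser--Tits and Tits--Weiss Conjectures}
By \cite[Th\'eor\`eme~7.2]{G}, the Whitehead group of an isotropic, simply
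connected, absolutely almost simple group $\mathbf G$ is $\mathbf G(K)/R$. For
the indices $\mathrm{E}^{78}_{7,1}$ and $\mathrm{E}^{78}_{8,2}$, the Theorem
implies that this group is trivial, and Weiss's appendix to \cite{ACP} then
yields the Tits--Weiss conjecture. These deductions are carried out in
\cite{ACP}, and we have nothing to add to them.

\subsection{The Weak Skolem--Noether Property for Isotopic Embeddings}
An \emph{isotopic embedding} of $L$ in $A$ is an injective homomorphism from $L$
to an isotope of $A$. Garibaldi and Petersson \cite{GP} proved the following
statement, without the condition $k\in\R$, for embeddings into $A$ itself. They
allow $A$ to be reduced, a case that we do not treat.

\begin{corollary}
Let $A$ be an Albert division algebra, $L/K$ a separable cubic field extension,
and $i,i'\colon L\to A$ two isotopic embeddings. Then there are $k\in\R$ and
$a\in L$ of norm $1$ such that $k(i(l))=i'(al)$ for all $l\in L$.
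\end{corollary}

\begin{proof}
The map $i$ respects the adjoints of $L$ and of the isotope, because both
algebras have degree $3$. Let $\varepsilon\in L\otimes L$ be the primitive
idempotent on which the multiplication map $L\otimes L\to L$ takes the value $1$.
Then $e=(i\otimes1)(\varepsilon)\in A_L$ has rank one, and $i=i_e$. Likewise
$i'=i_f$ for some $f$ of rank one. Now apply Theorem~\ref{transitive}.
\end{proof}

\end{document}
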